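\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\numberwithin{equation}{section}

\title{Stable polynomial mappings in the nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_n(d_1,\ldots,d_n)$ be the space of polynomial mappings $\C^n\to\C^n$ whose components have degrees at most $d_1,\ldots,d_n$. Farnik and Jelonek characterized its topologically stable members for $n=2$ and $d_1d_2>2$. We do this for $2\le n\le 8$ and $d_1\cdots d_n>2n-2$. A mapping has the generic topological type if and only if it is topologically stable, and if and only if it is $C^\infty$ stable. These mappings form the complement of a hypersurface, and we give a criterion for them in terms of the Euler characteristic of the discriminant. For $n=2$ this completes the proof of a conjecture of Farnik and Jelonek. For $n\ge 9$ and degrees at least two we obtain stability away from the discriminant.
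\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\Omega_n(d_1,\ldots,d_n)$ be the vector space of polynomial mappings $F=(f_1,\ldots,f_n):\C^n\to\C^n$ with $\deg f_i\le d_i$, and put $N=d_1\cdots d_n$. By \cite{jel}, \cite{fjr} all members of a dense Zariski open subset of $\Omega$ have the same topological type, called the \emph{generic topological type}. A mapping $F$ is \emph{topologically stable} in $\Omega$ if every $G\in\Omega$ close to $F$ is obtained from $F$ by composing with homeomorphisms of the source and the target. If these can be taken to be $C^\infty$ diffeomorphisms, we call $F$ \emph{smoothly stable}. We call $F$ \emph{locally stable} if its holomorphic multi-germ along every fiber is stable.

Farnik and Jelonek conjectured that for $n=2$ the mappings of generic topological type form an open \emph{affine} subvariety of $\Omega$ (\cite[Conjecture 1]{fj1}). In \cite{fj2} they proved, for $d_1d_2>2$, that a plane mapping with the maximal numbers of cusps and nodes is locally stable and topologically stable. This gives openness, but not affineness. Other work describes the singularities of a generic mapping, in higher dimension \cite{fjr2}, \cite{gpr} or for given Newton polytopes \cite{er}, \cite{evy}. We know of no general characterization of the stable members of $\Omega$ for $n\ge3$.

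We give one in all of Mather's nice dimensions, that is, for $n\le8$. Denote by $J(F)$, $C(F)$, $\Delta(F)=F(C(F))$ and $\mu(F)$ the Jacobian, the critical set, the discriminant and the topological degree of $F$. Let $\chi(d_1,\ldots,d_n)$ be the Euler characteristic of the discriminant of a generic mapping. If $\mu(F)=N$, then every fiber $F^{-1}(y)$ has $N$ points $x_1,\ldots,x_N$, counted with multiplicities. The elementary symmetric functions of $J(F)(x_1),\ldots,J(F)(x_N)$ are polynomials in $y$, and they define a mapping $\sigma_F:\C^n\to\C^N$.

\begin{theo}\label{main}
Let $2\le n\le 8$ and $d_1\cdots d_n>2n-2$. There is an algebraic hypersurface $\Sigma\subset\Omega$ such that the following conditions on $F\in\Omega$ are equivalent:
\begin{enumerate}
\item $F$ has the generic topological type,
\item $F$ is topologically stable in $\Omega$,
\item $F$ is smoothly stable in $\Omega$,
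\item $F\notin\Sigma$,
\item $\mu(F)=N$, the fibers of $\sigma_F$ are finite and $\chi(\Delta(F))=\chi(d_1,\ldots,d_n)$.
\end{enumerate}
All such mappings are locally stable, and any two of them are $C^\infty$ equivalent.
\end{theo}

For $n=2$ the assumption on the degrees is exactly that of \cite{fj2}, and the condition on $\sigma_F$ can be dropped. Let $\nu(d_1,d_2)$ be the number of nodes of a generic plane mapping, computed in \cite{fjr}.

\begin{co}\label{plane}
Let $d_1d_2>2$. The mappings of generic topological type form an open affine subvariety of $\Omega_2(d_1,d_2)$, and any two of them are $C^\infty$ equivalent. They are exactly the mappings $F$ with
$$\mu(F)=d_1d_2\quad\text{and}\quad\chi(\Delta(F))=1-(d_1+d_2-3)^2-\nu(d_1,d_2).$$
\end{co}

Part of Theorem \ref{main} holds in every dimension.

\begin{theo}\label{high}
Let $n\ge9$ and $d_1,\ldots,d_n\ge2$. There is an algebraic hypersurface $\Sigma\subset\Omega$ such that $(1)\Rightarrow(4)\Leftrightarrow(5)$. The coverings
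$$F:\C^n\setminus F^{-1}(\Delta(F))\to\C^n\setminus\Delta(F),\qquad F\in\Omega\setminus\Sigma,$$
form a $C^\infty$ locally trivial family.
\end{theo}

\begin{re}
Theorem \ref{main} is false for $n=9$ (Example \ref{exnine}), and it is false without an assumption on the degrees (Example \ref{exdeg}). Already for $n=3$ the Euler characteristic cannot be replaced by the numbers of discrete singularities (Example \ref{excount}). We do not know whether (4) implies (2) for $n\ge9$.
\end{re}

The idea of the proof is to measure growth at infinity by the $N$ values of the Jacobian on a fiber. They map a covering of $\C^n\setminus\Delta(F)$ to a torus, where we can use the Mellin transformation of Gabber and Loeser \cite{gl}. The relation between Euler characteristics and critical points of monomials goes back to \cite{fk}, \cite{huh}. The locus where the Euler characteristic jumps in a family of subvarieties of a torus was studied by Esterov \cite{est}, who compared it with the bifurcation set for generic complete intersections. Matsubara-Heo \cite[Theorem 2.11]{mh} proved that it has pure codimension one. We do not use these two results, but Lemmas \ref{estimate} and \ref{hyper} are of the same kind.

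\section{Preliminary Results}

In Sections 2 and 3 we assume the hypotheses of Theorem \ref{main} or of Theorem \ref{high}, with $d_1\ge\ldots\ge d_n$. We leave aside $\Omega_2(2,2)$ and $\Omega_2(3,1)$, which are treated by hand in Example \ref{exsmall}. Thus $N\ge\max\{4,2n-1\}$.

Let $F^0$ be the homogeneous part of $F$ of degree $(d_1,\ldots,d_n)$ and let
$$P=\{F\in\Omega:\ (F^0)^{-1}(0)=\{0\}\}.$$
This is the complement of the resultant hypersurface. By the refined B\'ezout theorem, $F\in P$ if and only if $\mu(F)=N$. The mapping $\Phi(x,F)=(F(x),F)$ is finite and flat on $\C^n\times P$, so $\sigma(y,F)=(\sigma_F(y),F)$ is a morphism $\C^n\times P\to\C^N\times P$. The last component $h(y,F)$ of $\sigma_F(y)$ vanishes exactly for $y\in\Delta(F)$. Put
$$X=\{(x_1,\ldots,x_N,F):\ F\in P,\ F(x_1)=\ldots=F(x_N),\ x_i\ne x_j\text{ for }i\ne j\}.$$
We write $\pi$ for any projection to the space of mappings, and $X_F$ for the fiber over $F$. The variety $X$ is an \'etale $S_N$-covering of $\{h\ne0\}$. Hence it is affine, it is smooth over $P$, and
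\begin{equation}\label{chi}
\chi(X_F)=N!\,\bigl(1-\chi(\Delta(F))\bigr).
\end{equation}
The functions $u_i=J(F)(x_i)$ define a morphism $u:X\to T:=(\C^*)^N$. If $\sigma$ is finite over an open subset of $P$, then so is $(u,\pi):X\to T\times P$.

We use the following facts about stable mappings. A holomorphic vector field on the target is \emph{logarithmic} if it is tangent to the discriminant.

\smallskip
\noindent(S1) For any degrees, a generic $F\in\Omega$ has exactly one critical point, a fold, over a general point of $\Delta(F)$. If $n\le8$, a generic $F$ is locally stable. See \cite{fjr}; both facts follow from the theorem on generic projections \cite{ma2} applied to the graph of a mapping.

\smallskip
\noindent(S2) Let $n\le8$. The local algebras of stable germs $\C^n\to\C^n$ are given by the ideals $(x^{k+1})$, $(xy,x^a+y^b)$, $(x^2,y^3)$, $(x^2+y^3,xy^2)$, which occur in codimension $k$, $a+b$, $7$, $8$. Hence the multiplicities $\delta_a$ of the points of a stable multi-germ satisfy $\sum(\delta_a-1)\le n$. The stable types divide the target into finitely many smooth strata, whose tangent spaces are spanned by the logarithmic fields. Stable multi-germs are weighted homogeneous in suitable coordinates. So at a point $y$ of the discriminant $\{h=0\}$ there is a logarithmic field $v$, the \emph{Euler field}, with $v(y)=0$ and $(vh/h)(y)\neq0$. See \cite{ma1}, \cite{mn}.

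\smallskip
\noindent(S3) In any dimension the logarithmic fields of a stable equidimensional multi-germ are the sections of a vector bundle. Each of them has a unique holomorphic lift $\tilde v$ to the source, and $\tilde vJ/J$ is holomorphic. See \cite{lo}, \cite{mn}.

\smallskip
Our first aim is to show that $\sigma_G$ is finite for generic $G$. Step 1 below is a variant of an argument from \cite{ma2}.

\begin{lem}\label{regular}
Let $d_1\ge\ldots\ge d_m\ge2$, $(d_1,\ldots,d_m)\ne(2,2)$, and let $G\in\Omega_m(d_1,\ldots,d_m)$ be generic. Then every fiber $(G^0)^{-1}(y)$, $y\ne0$, contains a regular point of $G^0$. If $m\ge4$, then every fiber of $G$ contains a regular point of $G$.
\end{lem}

\begin{proof}
In this proof $N=d_1\cdots d_m$. For a finite set $S\subset\C^m$ let $q(S)$ and $p(S)$ be the dimensions of the spaces of functions induced on $S$ by quadratic forms and by polynomials of degree $\le2$, respectively. Recall that the Hilbert function of a finite projective scheme increases strictly until it reaches the length. By B\'ezout's theorem an affine subspace of dimension $j$ meets a fiber of $G$ or $G^0$ in a scheme of length at most $d_1\cdots d_j$.

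\emph{Step 1.} Stratify the space of pairs $(y,G^0)$ so that along each stratum the set of nonzero coordinates of $y$ is constant, and the points $x_a$ of $(G^0)^{-1}(y)$ move holomorphically with constant multiplicities $\delta_a$. Over a generic $G^0$ all strata are submersive. Fix $y\ne0$, with $s$ nonzero coordinates. For every variation $\dot G$ of $G^0$ we obtain a vector $\dot y$, supported on these $s$ coordinates, such that $\dot G(x_a)-\dot y$ lies in the image of $d_{x_a}G^0$ for all $a$. By Euler's formula the vector $(d_iy_i)_i$ lies in all these images. So the classes of all $\dot G$ in $\bigoplus_a\operatorname{coker}d_{x_a}G^0$ span a space of dimension at most $s-1$.

Take $\dot G=g\cdot e$, where $g$ is any quadratic form and $e=(c_i\ell^{d_i-2})_i$ for general constants $c_i$ and a general linear form $\ell$. It follows that $q\le m-1$ for the set of critical points in the fiber. The same argument, without Euler's formula, gives $p\le m$ for the set of critical points in any fiber of $G$.

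For $m\le4$ we can say more. The differential of $G^0$ at a nonzero point takes arbitrary values as $G^0$ varies, so by Bertini's theorem $G^0$ has corank $\le1$ outside $0$. A deformation of a corank one point with constant multiplicity is contact trivial. Hence $\dot G-\dot y$ vanishes in each module
$$\cO_{x_a}^m\big/\bigl(dG^0(\cO_{x_a}^m)+(G^0-y)\cO_{x_a}^m\bigr)\cong\C[w]/(w^{\delta_a-1}).$$
The vector $(d_iy_i)_i$ vanishes there too, while $e$ is a generator. Let $k=\gcd\{d_i:y_i\neq0\}$. The fiber is a $k$-sheeted unramified covering of its image $\Gamma\subset\PP^{m-1}$, which has length $N/k$. Let $\Gamma'\subset\Gamma$ be the subscheme obtained by lowering every multiplicity by one. We have shown that $\Gamma'$ imposes at most $s-1$ conditions on quadrics.

\emph{Step 2: $m\le3$.} Now $\Gamma'$ has length at most $s-1$. If the fiber has no regular point, then $N/k\le2(s-1)$. This leaves only the degrees $(2,2)$ and $(2,2,2)$. In the second case $\Gamma$ is the base scheme of a pencil of conics and consists of two double points. Such a pencil contains a double line, but a generic net of conics contains none.

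\emph{Step 3: $m\ge4$.} Let $\hat G(x,t)$ be the homogenization of $G$ and put $S(y,t)=\{x:\hat G(x,t)=y\}$. By Step 1 it suffices to prove that
\begin{equation}\label{ranks}
p(S(y,t))\ge m+2\ \text{ for }(y,t)\ne0,\qquad q(S(y,0))\ge m+1\ \text{ for }y\ne0.
\end{equation}
Isolated solutions of $m$ equations in $m$ unknowns persist under perturbation, so $p$ and $q$ are lower semicontinuous. Up to scaling, $(y,t)$ runs over a compact set. Thus (\ref{ranks}) is an open and constructible condition on $G\in P$, and one example is enough. We use induction on $m$.

Let $m=4$. Then $N/k\ge8$. The scheme $\Gamma'$ has length at most $3$ or lies on a line, and in the latter case its length is at most $N/(4k)$. So $S(y,0)$ has at least $5N/8$ points, on at least five lines through $0$. By (S1) and (S2) a fiber of $G$ has at least $N-4\ge5N/8$ points. An affine hyperplane contains at most $N/2$ points of a fiber. The growth of the Hilbert function now gives (\ref{ranks}).

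Let $m\ge5$, put $d=d_m$, and let $G\in\Omega_{m-1}(d_1,\ldots,d_{m-1})$ satisfy (\ref{ranks}) with $m-1$ in place of $m$. A general form $g(x,t)$ of degree $d$ is nonconstant on every set $S(y,t)\times\{t\}$ with $(y,t)\ne0$. Indeed, for $t=1$ constancy imposes at least $m$ conditions and there are $m-1$ parameters. For $t=0$ it imposes at least $m-1$ conditions and there are $m-2$ parameters up to scaling. We claim that
$$(x,t)\mapsto\bigl(\hat G(x,t),\ t^d+t^{d-1}+\varepsilon g(x,t)\bigr)$$
satisfies (\ref{ranks}) for small $\varepsilon\ne0$. The sets to be examined are given by
$$\hat G(x,t)=y,\qquad t^d+vt^{d-1}+\varepsilon g(x,t)=z.$$
Suppose that (\ref{ranks}) fails for $\varepsilon_j\to0$, $\varepsilon_j\neq0$, and $(y_j,z_j,v_j)\to(y,z,v)\ne0$. In the case of $q$ we have $v_j=0$.

If $t^d+vt^{d-1}-z$ has two distinct roots, let $c\neq0$ be one of them. The limit set contains $S(y,c)\times\{c\}$ and a point with $t\neq c$. So it has $q\ge m+1$ and $p\ge m+2$, contrary to semicontinuity.

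If there is only one root $c$, then $(y,c)\ne0$. Substitute $t=-v_j/d+\rho_jw$, which does not change the rank in question, and divide the last equation by $\rho_j^d$. For suitable $\rho_j\to0$ a subsequence of our systems tends to
$$\hat G(x,c)=y,\qquad w^d+r(w)+\gamma g(x,c)=0,$$
where $\deg r\le d-2$ and $(r,\gamma)\ne0$. By the choice of $g$, for some $x\in S(y,c)$ the last polynomial is not $w^d$, so it has two distinct roots. Hence the limit set projects onto $S(y,c)$ non-injectively. It follows that $p\ge m+2$, and that $q\ge m+1$ if $c=0$. This is again a contradiction.
\end{proof}

\begin{lem}\label{generic}
There is a dense Zariski open set $P'\subset P$ over which $\sigma$ is finite and such that for $G\in P'$:
\begin{enumerate}
\item the polynomial $J(G)$ is irreducible and $X_G$ is connected,
\item $u(X_G)$ is not invariant under any one-dimensional subtorus of $T$.
\end{enumerate}
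\end{lem}

\begin{proof}
Let $G$ be generic. In suitable linear coordinates $G^0(x,v)=(f(x,v),v)$, where $v$ collects the components of degree one. We claim that every fiber of $G^0$ over a nonzero point contains a regular point. For $v=0$ this is Lemma \ref{regular}. Otherwise $n\le8$ and we may assume that $v_j=1$. The restriction of $G^0$ to $\{v_j=1\}$ is a generic mapping $\C^{n-1}\to\C^{n-1}$. By (S1) and (S2) the critical points in a fiber have total multiplicity at most $2(n-1)<N$, which proves the claim.

Thus $\sigma_{G^0}^{-1}(0)=\{0\}$, which is an open condition on $G$. Since $\sigma_{G^0}$ is the leading part of $\sigma_G$ for the weights $d_1,\ldots,d_n$, the morphism $\sigma$ is proper, hence finite, over this open set.

(1) At each point of $\PP^n$ the homogenized Jacobian matrix takes arbitrary values as $G$ varies. By Bertini's theorem the hypersurface defined by its determinant is singular only in codimension $\geq4$ in $\PP^n$. So it is reduced and irreducible. The monodromy group of $G$ is transitive, and by (S1) it is generated by transpositions. Hence it is $S_N$ and $X_G$ is connected.

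(2) The variety $W=u(X_G)$ is irreducible and $S_N$-invariant. The Lie algebra of its stabilizer in $T$ is an $S_N$-submodule of $\C^N$ of dimension at most $n<N-1$. If it is nonzero, it is the diagonal, so $W$ is a cone. Take $z\in W$ and consider the points $sz\in W$ as $s\to0$. Since $\sigma_G$ is proper, the corresponding fibers of $G$ accumulate at a fiber without regular points. For $n\ge9$ this contradicts Lemma \ref{regular}.

For $n\le8$ the limit fiber contains a fold, because otherwise $N\le3n/2$ by (S2). The ratio of the Jacobians at two points merging into a fold tends to $-1$. Hence $z_i=-z_j$ for some $i\ne j$. By irreducibility and symmetry, $z_i=-z_j$ on $W$ for all $i\neq j$. This is impossible for $N\ge3$.
\end{proof}

We shrink $P'$ so that $X$ is a topological fiber bundle over $P'$ and all members of $P'$ have the generic topological type and satisfy (S1).

Let $\Lambda=\C[\pi_1(T)]=\C[t_1^{\pm1},\ldots,t_N^{\pm1}]$ and let $\cL$ be the tautological local system of free rank one $\Lambda$-modules on $T$. Its pull-backs are also denoted by $\cL$. For perverse sheaves and nearby cycles we refer to \cite{di}.

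\begin{theo}[{\cite[Theorems 3.4.1 and 3.4.7]{gl}, \cite[Theorem 3.2]{lmw1}, \cite[Theorem 3.2]{lmw2}}]\label{mellin}
A constructible complex $K$ on $T$ is perverse if and only if $H^i(T,K\otimes\cL)=0$ for all $i\ne0$.
\end{theo}

Consequently $\cM(K)=H^0(T,K\otimes\cL)$ is an exact functor from perverse sheaves to finitely generated $\Lambda$-modules. Moreover $\cM(K)\ne0$ if $K\ne0$, since otherwise $K[1]$ would be perverse too. The same holds on any variety finite over $T$. If $Z$ is a smooth affine variety of dimension $n$ and $Z\to T$ has finite fibers, then the direct image of $\C_Z[n]$ is perverse. Hence
\begin{equation}\label{rank}
H^i(Z,\cL)=0\ \text{ for }i\ne n,\qquad \rk H^n(Z,\cL)=(-1)^n\chi(Z).
\end{equation}

We also need the following two standard facts.

\smallskip
\noindent(A) Let $Z\subset\C^a$ be a smooth affine variety of dimension $n$ and $B$ a closed ball with boundary transversal to $Z$. By the Andreotti--Frankel argument, $Z$ is obtained from $Z\cap B$ by attaching cells of dimension $\le n$. So $H^n(Z,\cL)\to H^n(Z\cap B,\cL)$ is surjective.

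\smallskip
\noindent(B) Let $V$ be an affine variety with a morphism to $T$ and a flat morphism to a smooth curve, whose fibers $V_s$ are smooth of dimension $n$ for small $s\ne0$. The complex of nearby cycles $\Psi=\psi\,\C_V[n]$ is perverse on $V_0$. For large $B$ and small $s\ne0$ we have $H^0(V_0,\Psi\otimes\cL)=H^n(V_s\cap B,\cL)$. So $H^n(V_s,\cL)\to H^0(V_0,\Psi\otimes\cL)$ is surjective by (A).

\smallskip
In the next two lemmas $Z$ is a smooth connected variety of dimension $n$ and $u:Z\to T$ is finite. The first lemma is close to results of \cite{gl} on the torsion of Mellin transforms. We give a direct proof.

\begin{lem}\label{torsion}
If $u(Z)$ is not invariant under any one-dimensional subtorus, then $H=H^n(Z,\cL)$ is torsion-free.
\end{lem}

\begin{proof}
Take a simple normal crossing compactification of $Z$. For a boundary divisor $E$ put $v_E=(\operatorname{ord}_Eu_i)_i\in\Z^N$. Since $u$ is proper, every boundary point lies on some $E$ with $v_E\ne0$. Let $a=\prod_{v_E\ne0}(t^{v_E}-1)$.

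Let $\rho$ be a character of $\pi_1(T)$ with $a(\rho)\ne0$. The corresponding local system $\cL_\rho$ has no local cohomology at boundary points, so $H^*_c(Z,\cL_\rho)=H^*(Z,\cL_\rho)$. As $Z$ is affine, these groups vanish outside degree $n$. Thus the dimension of $H\otimes\C_\rho=H^n(Z,\cL_\rho)$ does not depend on $\rho$, and $H[1/a]$ is locally free. It remains to show that no irreducible factor $b$ of $a$ is a zero divisor on $H$.

For a suitable splitting $T=\C^*\times T'$ we have $b=t_1-\zeta$. By (\ref{rank}) the kernel of $b$ on $H$ is $H^{n-1}(Z,\cL/b\cL)$. Let $g:Z\to T'$ be the induced mapping. Then $\cL/b\cL=\mathcal K\otimes g^*\cL'$, where $\mathcal K$ is a complex local system of rank one and $\cL'$ is tautological on $T'$. The fibers of $g$ have dimension $\le1$. By our assumption those of dimension one lie over a set of dimension $\le n-2$. Hence $Rg_!\mathcal K^\vee[n]$ lies in perverse degrees $\le0$, and its dual $Rg_*\mathcal K[n]$ lies in perverse degrees $\ge0$. Theorem \ref{mellin} for $T'$ gives $H^{n-1}(Z,\cL/b\cL)=0$.
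\end{proof}

\begin{lem}\label{values}
Let $D\subset Z$ be a nonempty compact set such that $H^n(Z,\cL)\to H^n(D,\cL)$ is injective. Let $f=u^\xi$ with $\xi\in\Z^N$. Then every critical value $c$ of $f$ satisfies $|c|\le\max_D|f|$.
\end{lem}

\begin{proof}
We may assume that $f$ is nonconstant and that $\xi$ is primitive, so that $f$ comes from the first coordinate of $T$. All cohomology has coefficients in $\cL$. Put $Z_r=\{|f|\le r\}$.

For small $\varepsilon$ the set $Z_\varepsilon$ is a bundle over a punctured disc. By (\ref{rank}) its fiber has cohomology only in degree $n-1$. This module has the form $H'[t_1^{\pm1}]$, and the monodromy is $t_1^{\pm1}$ times an automorphism of $H'$. So the monodromy fixes no nonzero element. The Wang sequence gives $H^{n-1}(Z_\varepsilon)=0$. Thus $H^n(Z,Z_\varepsilon)$ embeds in $H^n(Z)$.

Let $\mathcal B\subset\C^*$ be a finite set containing the critical values, outside which $f$ is a fiber bundle. For $b\in\mathcal B$ put $H_b=H^n(f^{-1}(D_b),f^{-1}(b'))$, where $D_b$ is a small disc around $b$ and $b'\in D_b\setminus\{b\}$. Suppose that $\max_D|f|<r<|c|$, where $r\ne|b|$ for $b\in\mathcal B$. Join the discs to the circle of radius $\varepsilon$ by disjoint paths, keeping those with $|b|<r$ inside the circle of radius $r$. Excision gives
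$$H^n(Z,Z_\varepsilon)=\bigoplus_{b\in\mathcal B}H_b,\qquad H^n(Z_r,Z_\varepsilon)=\bigoplus_{|b|<r}H_b,$$
and restriction is the projection. So $H_c$ is a submodule of $H^n(Z)$ which vanishes on $Z_r\supset D$. Hence $H_c=0$.

It follows that $H^{n-1}(f^{-1}(D_c))$ maps onto $H^{n-1}(f^{-1}(c'))$. By (B) it maps onto $\cM(\Psi)$, where $\Psi$ is the perverse sheaf of nearby cycles of $f-c$. This mapping factors through $\cM(\C_{f^{-1}(c)}[n-1])$. But there is an exact sequence of perverse sheaves
$$0\to\C_{f^{-1}(c)}[n-1]\to\Psi\to\varphi\to0,$$
where $\varphi$ is the sheaf of vanishing cycles. So $\cM(\varphi)=0$ and $\varphi=0$. This is a contradiction, because the Milnor fiber at a critical point is never acyclic \cite{ac}.
\end{proof}

\section{Main Result}

For $F\in P$ put $M(F)=H^n(X_F,\cL)$. For $G\in P'$ this module does not depend on $G$ up to isomorphism, and we denote it by $M$. It is torsion-free by Lemmas \ref{generic} and \ref{torsion}.

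\begin{defi}
Let $U$ be the set of all $F\in P$ for which there is a bijection $M(F)\to M$ that is semilinear with respect to an automorphism of $\Lambda$.
\end{defi}

We will show that each of the conditions of Theorem \ref{main} describes $U$.

\begin{lem}\label{special}
\begin{enumerate}
\item[(a)] For every $F\in P$ the module $M(F)$ is a quotient of $M$.
\item[(b)] The set $U$ is open in the Euclidean topology. For $F\in U$ there is a compact set $D\subset X$ such that for $G\in P'$ close to $F$ the restriction
$$M(G)\to H^n(D\cap X_G,\cL)\cong M(F)$$
is bijective.
\item[(c)] If $F$ satisfies condition (1) or (5) of Theorem \ref{main}, then $F\in U$. For $n=2$ the assumption on $\sigma_F$ in (5) is not needed.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $X$ as a closed subvariety of $\C^a\times P$. For a large ball $B$ the variety $X_F$ is transversal to $\partial B$ and deformation retracts to $X_F\cap B$. By Ehresmann's theorem the sets $X_G\cap B$ form a trivial bundle $D$ over a small closed ball around $F$. So (A) gives surjections $M(G)\to H^n(X_G\cap B,\cL)\cong M(F)$ for all $G$ close to $F$. This proves (a).

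A surjective semilinear endomorphism of a Noetherian module is injective, because the kernels of its iterates stabilize. So if $F\in U$, both surjections $M\to M(G)\to M(F)$ are bijective. This proves (b).

Suppose that $F$ is topologically equivalent to $G\in P'$, and let $\alpha$ be the homeomorphism of the sources. Then $\mu(F)=N$, so $F\in P$. The mapping $\alpha$ preserves local degrees and takes $C(F)$ to $C(G)$. Hence $H^1(\C^n\setminus C(F),\Z)=\Z$, so $C(F)$ is irreducible. The local degree at its general point is $2$, so $J(F)$ is reduced. Thus both $J(F)$ and $J(G)\circ\alpha$ represent generators of this group. The induced homeomorphism $X_F\to X_G$ therefore carries $u$ to $u^{\pm1}$ up to homotopy, and $F\in U$.

Suppose that (5) holds. By (\ref{chi}) and (\ref{rank}) we have $\rk M(F)=\rk M$. Since $M$ is torsion-free, the surjection $M\to M(F)$ is bijective. Finally, let $n=2$. The function $h=u_1\cdots u_N$ is nonconstant on each component of $X_F$, because $\Delta(F)\neq\emptyset$. So $H^0(X_F,\cL)=0$ and $\rk M(F)\ge\chi(X_F)$ without any assumption on $\sigma_F$. The same conclusion follows.
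\end{proof}

\begin{lem}\label{compact}
Let $x_j\in X$ be a sequence such that $\pi(x_j)\in P'$, $\pi(x_j)\to F\in U$ and $u(x_j)$ converges in $T$. Then a subsequence of $x_j$ converges in $X$.
\end{lem}

\begin{proof}
Suppose not. By curve selection there is a smooth affine curve $S$ and a morphism $s\mapsto G_s$ from $S$ to $P$, with $G_0=F$ and $G_s\in P'$ for $s\ne0$, such that $X_S=X\times_PS$ is not finite over $T\times S$. Let $V$ be the normalization of $T\times S$ in $X_S$. The natural morphism $\beta:X_S\to V$ is an isomorphism over $S\setminus\{0\}$, but it is not an isomorphism. Both varieties are normal and affine, so some regular function on $X_S$ has a pole along a component $E$ of $V_0$. A general point of $E$ then has no preimage. Hence the closure $A$ of $\beta(X_F)$ does not contain $E$.

Let $\Psi$ be the perverse sheaf of nearby cycles on $V_0$ and $i:A\to V_0$ the inclusion. The support of $\Psi$ is $V_0$, so the morphism $\Psi\to i_*\,{}^p\!H^0(i^*\Psi)$ has a nonzero kernel. Since $V_0$ is finite over $T$, Theorem \ref{mellin} shows that the middle arrow in
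$$M(G_s)\to H^0(V_0,\Psi\otimes\cL)\to H^0(A,i^*\Psi\otimes\cL)\to M(F)$$
is not injective. Here the last arrow comes from the natural morphism from $\beta^*\Psi$ to the nearby cycles of the smooth family $X_S$, which equal $\C_{X_F}[n]$. The first arrow is surjective by (B). The composition is the restriction from Lemma \ref{special}(b), which is bijective. This is a contradiction.
\end{proof}

For $\xi\in\C^N$ put $\omega_\xi=\sum\xi_i\,du_i/u_i$. Consider the set of relative critical points
$$\cR=\{(x,\xi)\in X\times\C^N:\ \omega_\xi\text{ vanishes on }T_xX_{\pi(x)}\}.$$
For $(x,\xi)\in\cR$ we have $\omega_\xi(x)=\pi^*\tau(x,\xi)$ for a unique linear form $\tau(x,\xi)$ on $\Omega$. The mapping $\tau$ is regular on $\cR$ and homogeneous of degree one in $\xi$.

\begin{lem}\label{estimate}
There is a hypersurface $\Sigma_1\subset P$, possibly empty, which is disjoint from $U$ and has the following property. For every point of $P\setminus\Sigma_1$ there are a neighborhood $O$ and a constant $C>0$ such that
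\begin{equation}\label{tau}
\|\tau(x,\xi)\|\le C\|\xi\|
\end{equation}
whenever $(x,\xi)\in\cR$, $G=\pi(x)\in O$ and $u$ is finite on $X_G$.
\end{lem}

\begin{proof}
Locally $\cR$ is given by $n$ equations, so its components have dimension at least $N+\dim P$. Suppose that $u$ is finite on $X_G$, and divide $X_G$ into smooth pieces $S$ on which $u$ is an immersion. Over a point of $S$ the fiber of $\cR$ has dimension at most $N-\dim S$. So $\dim\cR_G\le N$. Consequently it suffices to treat one component $\cR^0$ of $\cR$ which dominates $P$. Its general fiber has pure dimension $N$.

The image $\mathcal V$ of a component of this fiber in $T\times\C^N=T^*T$ is a closed conic Lagrangian subvariety. Let $L$ be the closure of its projection to $\C^N$. The fiber of $\mathcal V$ over a general $\xi\in L$ is tangent to $(T_\xi L)^\perp$ and has the same dimension. So it is a union of cosets of a subtorus with Lie algebra $(T_\xi L)^\perp$. There are only countably many subtori, so $T_\xi L$ is constant and the cone $L$ is a rational linear subspace. By countability again, $L$ depends only on $\cR^0$, and the image of $\cR^0$ is dense in $L\times P$.

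Let $m_1,\ldots,m_l$ be a basis of $L\cap\Z^N$. Put $z_a=u^{m_a}$ and write $\xi=\sum\eta_am_a$. The cosets above are the level sets of $z=(z_1,\ldots,z_l)$. Hence the functions $z_a$ on $\cR^0$ are algebraic over $\C(L\times P)$. Let $V$ be the normalization of $L\times P$ in the field that they generate. In linear coordinates $p_j$ on $\Omega$ we have
\begin{equation}\label{logform}
\sum_a\eta_a\frac{dz_a}{z_a}=\sum_j\tau_j\,dp_j.
\end{equation}
In particular the $\tau_j$ are rational functions on $V$.

Let $E\subset V$ be a prime divisor along which $\tau$ has a pole. It does not dominate $P$. Otherwise, near a general point of $E$, we could lift $\partial/\partial p_j$ to a vector field tangent to $E$, and the logarithmic form (\ref{logform}) is regular on such a field. So the image of $E$ is $L\times E'$ for a hypersurface $E'\subset P$. Let $\Sigma_1$ be the union of all these $E'$, for all $\cR^0$. Outside $\Sigma_1$ each $\tau_j$ satisfies on $\cR^0$ a monic equation with coefficients regular on $L\times(P\setminus\Sigma_1)$. Together with homogeneity this gives (\ref{tau}).

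Suppose that some $E'$ meets the open set $U$. The pairs $(\xi,F)$ with $\xi\in L\cap\Z^N$ and $F\in E'\cap U$ are Zariski dense in $L\times E'$. Choose a general point $e\in E$ over such a pair. Approach it by points $e_k\in V$ lying over $(\xi,G_k)$, with $G_k\in P'$ general. Then $\prod_az_a(e_k)^{\eta_a}$ is a critical value of $u^\xi$ on $X_{G_k}$. By Lemma \ref{special}(b) and Lemma \ref{values}, applied to $u^{\pm\xi}$, these values stay away from $0$ and $\infty$. Thus $\sum\eta_a\operatorname{ord}_Ez_a=0$. Since $\xi$ is general, $\operatorname{ord}_Ez_a=0$ for all $a$, and $z(e_k)$ converges in $(\C^*)^l$.

The fiber of $\cR^0$ over $e_k$ is mapped by $u$ onto the whole coset $\{z=z(e_k)\}$. So it contains a point $(x_k,\xi)$ such that the sequence $u(x_k)$ converges in $T$. By Lemma \ref{compact} a subsequence of $x_k$ converges in $X$. Along it $\tau(e_k)=\tau(x_k,\xi)$ is bounded, although $\tau$ has a pole at $e$. This is a contradiction.
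\end{proof}

The inequality (\ref{tau}) allows us to lift vectors. Fix $x\in X$ and $e\in\Omega$. The vectors $(du_i(v)/u_i)_i$, for $v\in T_xX$ with $d\pi(v)=e$, fill an affine subspace of $\C^N$. The linear forms that are constant on it are the $\xi$ with $(x,\xi)\in\cR$, and the constant is $\tau(x,\xi)(e)$. So (\ref{tau}) bounds the distance from this subspace to the origin, and there is $v$ with
\begin{equation}\label{lift}
d\pi(v)=e,\qquad\|(du_i(v)/u_i)_i\|\le C\|e\|.
\end{equation}
Let $O'\subset O$ be an open set over which $(u,\pi)$ is finite. A partition of unity gives a smooth connection on $X$ over $O'$ which satisfies (\ref{lift}) with a larger constant $C'$, depending only on $C$ and $\Omega$. By averaging we can make it $S_N$-invariant. Along the lift of a path of length $\ell$ the vector $\log u$ moves by at most $C'\ell$. Since $(u,\pi)$ is proper, every path in $O'$ can be lifted entirely.

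\begin{lem}\label{hyper}
The set $\Sigma=\Omega\setminus U$ is an algebraic hypersurface. Over $U$ the morphism $\sigma$ is finite and $X$ is an $S_N$-equivariant $C^\infty$ fiber bundle.
\end{lem}

\begin{proof}
Let $W$ be the closure of $(u,\pi)(X)$ in $\C^N\times P$. We claim that for $F\in P\setminus\Sigma_1$ the fiber $W_F$ has dimension at most $n$ and $W_F\cap T$ is dense in it.

Take a line $G_s$ with $G_0=F$ and $G_s\in P'$ for small $s\ne0$. Let $z\in W_F$. Then $z=\lim u(x_j)$, where $\pi(x_j)\in P'$ and $\pi(x_j)\to F$. Join $\pi(x_j)$ to $G_{1/j}$ by paths in $P'$ whose lengths tend to $0$, and lift them. We see that $(z,0)$ is a boundary point of the $(n+1)$-dimensional set $\bigcup_{G_s\in P',\,s\ne0}u(X_{G_s})\times\{s\}$. Hence $\dim W_F\le n$. If we continue the $j$-th lift along the segment from $G_{1/j}$ towards $F$, its image under $u$ converges to a point of $W_F\cap T$. These points tend to $z$. The claim follows.

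Let $V$ be the normalization of $W$ in the function field of $X$. Over $P'$ the variety $X$ is the subset $\{u_1\cdots u_N\ne0\}$ of $V$. The target coordinates $y_1,\ldots,y_n$ are rational functions on $V$. They are regular over $P'$, because $\sigma$ is finite there. Let $E$ be a polar divisor of some $y_j$ which does not lie over $\Sigma_1$. By the claim $E$ dominates a hypersurface $E'\subset P$, its general fibers have dimension $n$, and it meets $\{u_1\cdots u_N\ne0\}$. If $E'$ met $U$, a sequence tending to a general point of $E$ over $U$ would contradict Lemma \ref{compact}.

Let $\Sigma'$ be the union of $\Omega\setminus P$, $\Sigma_1$ and all these $E'$. It is a hypersurface in $\Omega$ disjoint from $U$. Outside $\Sigma'$ the $y_j$ are integral over the $u_i$, hence over their symmetric functions. So $\sigma$ and $(u,\pi)$ are finite there. The connections constructed above make $X$ an equivariant fiber bundle over the connected set $\Omega\setminus\Sigma'$. Thus $M(F)\cong M$ on this set, and $\Sigma'=\Sigma$.
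\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Lemma \ref{special}(c), each of (1) and (5) implies (4). By Lemma \ref{hyper} and (\ref{chi}), (4) implies (5). The family of coverings in the statement is $X/S_{N-1}\to X/S_N$, so it is locally trivial over $U$.
\end{proof}

From now on $n\le8$, and we extend the trivialization over the discriminant. The construction of the set $\Gamma$ in the next proof follows Damon and Mond \cite{dm}.

\begin{lem}\label{local}
Every $F\in U$ is locally stable.
\end{lem}

\begin{proof}
Let $Z\subset\Delta(F)$ be the algebraic set of values at which $F$ is unstable. Suppose that it is nonempty, of dimension $e\le n-1$. Let $y_0$ be a general point of an $e$-dimensional component. Near $y_0$ the number of regular points in the fibers over $Z$ is constant. The values of the Jacobian at these points are holomorphic functions $u_i(y,G)\ne0$ near $(y_0,F)$, and the remaining values vanish on $Z$. Since $\sigma_F$ is finite, the logarithms $\lambda=(\lambda_1,\ldots,\lambda_e)$ of $e$ of these functions are coordinates on $Z$ near $y_0$.

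Enlarge $\Omega$ to a finite-dimensional space $Q$ of polynomial mappings for which the unfolding $(x,G)\mapsto(G(x),G)$ is a stable multi-germ along $F^{-1}(y_0)\times\{F\}$. The functions $h$ and $\lambda$ extend to its target. Let $\cT$ be its bundle of logarithmic fields, of rank $n+\dim Q$. The multi-germ of $G$ over $y$ is stable if and only if the unfolding is trivial there. By (S3) this holds if and only if $d\pi:\cT_{(y,G)}\to Q$ is surjective.

Take a line $G_s$ in $\Omega$ with $G_0=F$ and $G_s\in P'$ for small $s\ne0$. Let $\Gamma$ be the set of points $(y,s)$ near $(y_0,0)$ at which
$$\cT_{(y,G_s)}\to Q\oplus\C^e\oplus\C,\qquad v\mapsto(d\pi(v),\ v\lambda,\ vh/h)$$
is not surjective. It contains $Z\times\{0\}$. It is a determinantal set of codimension at most $n-e$ in $\C^{n+1}$, so all its components have dimension at least $e+1$.

We claim that $Z\times\{0\}$ is a component of $\Gamma\cap\{h=0\}$. At any other point $(y,s)$ of this intersection $G_s$ is stable. The Euler field from (S2) is mapped to a nonzero element of $0\oplus0\oplus\C$. So $y$ must be a critical point of $\lambda$ on a stratum of $\Delta(G_s)$. By Sard's theorem, for each fixed $s$ the values of $\lambda$ at such points have measure zero (for $e=0$ there are no such points). Suppose that a component $\Gamma'$ of the intersection properly contains $Z\times\{0\}$. If $s=0$ on $\Gamma'$, then $\lambda$ has generic rank $e$ on $\Gamma'$. Otherwise $\lambda$ has generic rank $e$ on a component of $\Gamma'\cap\{s=0\}$, so $(\lambda,s)$ has generic rank $e+1$ on $\Gamma'$. Both cases contradict the statement about measure. This proves the claim.

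After moving $y_0$ along $Z$ we may assume that $\Gamma\cap\{h=0\}=Z\times\{0\}$. Take a component of $\Gamma$ containing $Z\times\{0\}$. It has dimension $e+1$. On its normalization, near a general point over $Z\times\{0\}$, there are coordinates $(w,\lambda)$ in which $h$ is $w^k$ times a unit, $k\ge1$, and $s$ is divisible by $w$. At the points with $w\ne0$ the definition of $\Gamma$ gives a relation
$$\frac{dh}{h}=\sum_ja_j\,d\lambda_j+b\,ds$$
between covectors on $\C^n\times\C$. Since $h=u_1\cdots u_N$, the form $dh/h-\sum a_jd\lambda_j$ is one of the forms $\omega_\xi$. So (\ref{tau}) gives $|b|\le C_1(1+\|a\|)$ for some constant $C_1$. Evaluating the relation on $\partial/\partial\lambda_j$ we get $a_j=O(1)+O(w)\,b$. Hence $b$ is bounded as $w\to0$. Evaluating it on $\partial/\partial w$ we find that $k/w$ is bounded, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
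The implications $(1)\Rightarrow(4)\Leftrightarrow(5)$ are proved as for Theorem \ref{high}. Clearly $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ because $P'$ is dense. In view of Lemma \ref{local} and the connectedness of $U$, it remains to show that the family $\Phi$ is $C^\infty$ locally trivial over $U$.

By Lemma \ref{local}, near each point of the target $\C^n\times U$ the mapping $\Phi$ is a trivial unfolding of a stable multi-germ. Let $\cT$ be its bundle of logarithmic fields. Then $d\pi:\cT\to\Omega$ is surjective at every point, and its kernel $\cT_0$ has rank $n$. Let $Y$ be the closure in $(\C^n)^N\times U$ of the part of $X$ over $U$. It is finite over $\C^n\times U$, and $u:Y_G\to\C^N$ is finite for $G\in U$. By (S3) the formula
$$\omega_i(v)=(\tilde vJ/J)(x_i)$$
extends $du_i/u_i$ to a holomorphic linear form on the pull-back of $\cT$ to $Y$. Put
$$\overline\cR=\Bigl\{(x,\xi)\in Y\times\C^N:\ \sum\xi_i\omega_i\text{ vanishes on }\cT_0\text{ at }x\Bigr\}.$$
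The mapping $\tau$ extends continuously to $\overline\cR$, and every component of $\overline\cR$ has dimension at least $N+\dim U$.

Fix $G\in U$. Divide $Y_G\setminus X_G$ into finitely many smooth pieces $S$ such that $S$ lies over one stratum of $\Delta(G)$, each $u_i$ vanishes on $S$ identically or nowhere, and the nonvanishing $u_i$ define an immersion of $S$. These $u_i$ are locally holomorphic functions on the target, and $\cT_0$ spans the tangent space of the stratum. So the corresponding $\omega_i$ span a space of dimension at least $\dim S$ in $\cT_0^*$. They vanish on the Euler field $v$, while $\sum_{i=1}^N\omega_i(v)=vh/h\ne0$. Hence the fiber of $\overline\cR$ over a point of $S$ has dimension at most $N-\dim S-1$.

It follows that the part of $\overline\cR$ over $Y\setminus X$ has dimension less than $N+\dim U$. So it is nowhere dense in $\overline\cR$, and (\ref{tau}) holds on $\overline\cR$ by continuity.

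Let $O\subset U$ be a small ball and $e\in\Omega$ a unit vector. The argument which gave (\ref{lift}) shows that at every point of $\C^n\times O$ there is $v\in\cT$ with $d\pi(v)=e$ and $|\tilde vJ/J|\le C$ at all points of the fiber of $\Phi$. Extend it to a local holomorphic section of $\cT$ which lifts $e$ and satisfies this bound with $2C$. A partition of unity on the target gives smooth vector fields $v$ and $\tilde v$ on the target and the source, with
$$d\pi(v)=e,\qquad d\Phi(\tilde v)=v\circ\Phi,\qquad|\tilde vJ|\le2C|J|.$$

Since $\Phi$ is proper, a trajectory of $v$ lifts to trajectories of $\tilde v$ through all points above it. So the maximum of $|J|$ on the fiber grows at most exponentially along the trajectory, and $\sigma$ stays bounded in finite time. As $\sigma$ is proper over $U$, both flows exist as long as the parameter stays in $O$. Composing these flows for a real basis of $\Omega$, we obtain a $C^\infty$ trivialization of $\Phi$ near the center of $O$.
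\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
For generic $F$ the curve $C(F)$ is smooth, has degree $d_1+d_2-2$ and is transversal to the line at infinity. So $\chi(C(F))=1-(d_1+d_2-3)^2$. The mapping $C(F)\to\Delta(F)$ identifies exactly $\nu(d_1,d_2)$ pairs of points \cite{fjr}. This gives $\chi(d_1,d_2)$. Now apply Theorem \ref{main} and Lemma \ref{special}(c).
\end{proof}

\section{Examples}

We first settle the two cases left aside in Section 2. The other examples show the limits of Theorem \ref{main}.

\begin{ex}\label{exsmall}
In $\Omega_2(2,2)$ and $\Omega_2(3,1)$ every $F\in P$ is equivalent, by polynomial automorphisms depending locally holomorphically on $F$, to
$$(x^2+ay,\ y^2+bx)\qquad\text{or}\qquad(x^3+q(y)x,\ y),\quad\deg q\le2,$$
respectively. In the first case we use the fact that a pencil of binary quadrics without base points is spanned by two squares.

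If $ab\ne0$, or if $q$ has exactly two distinct roots, we can normalize further to $a=b=1$ or $q=y^2-1$. Then $F$ is locally stable and smoothly stable, and $\Delta(F)$ is homeomorphic to $\C^*$, so $\chi(\Delta(F))=0$. The fibers of $\sigma_F$ are finite: in the first case $\sigma_F(y_1,y_2)$ determines $y_1y_2$ and $y_1^3+y_2^3$, and in the second it determines $q(y_2)$ and $y_1^2$. The remaining mappings form a hypersurface in $P$, and for them $\chi(\Delta(F))\in\{1,2\}$. This proves Theorem \ref{main} and Corollary \ref{plane} in both cases.
\end{ex}

\begin{ex}\label{excount}
In $\Omega_3(5,1,1)$ every $F\in P$ is equivalent to
$$(x^5+a_2(v)x^3+a_3(v)x^2+a_4(v)x,\ v),\qquad v\in\C^2,\quad\deg a_i\le i.$$
The triples $(a_2,a_3,a_4)$ for which the quintic has a fiber with at most two points form a weighted homogeneous curve $B\subset\C^3$. The discrete stable singularities of $F$ correspond to the transversal intersections of $a:\C^2\to\C^3$ with $B\setminus\{0\}$.

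Fix a triple $b\notin B$ whose quintic has a degenerate critical point. Let $a$ be $b$ plus general terms of degree $\ge2$. By Bertini's theorem $a$ avoids $0$ and is transversal to $B$, and its leading part maps $\C^2\setminus\{0\}$ outside $B$. So the numbers of singularities $A_3$, $A_2A_1$ and $A_1^3$ are constant near $F$, and they equal the generic ones. But $d_0a=0$, so $F$ is not locally stable. By Theorem \ref{main} it is not topologically stable. Thus the literal extension of the criterion of \cite{fj2} to $n=3$ is false.
\end{ex}

\begin{ex}\label{exdeg}
In $\Omega_5(2,2,1,1,1)$ every $F\in P$ is equivalent to
$$(x^2+a(v)y,\ y^2+b(v)x,\ v),$$
where $a,b$ are affine functions of $v\in\C^3$. All mappings for which $da$ and $db$ are independent are equivalent to each other. The others form a set of codimension two in $P$. It contains $(x^2,y^2,v)$, whose set of points of local degree $4$ has dimension three, instead of two as in the generic case. So the mappings of non-generic topological type do not form a hypersurface.
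\end{ex}

\begin{ex}\label{exnine}
Let $n=9$ and $d_1,\ldots,d_9\ge2$. Members of $\Omega$ have arbitrary $2$-jets at any given point. So a generic $F$ has a finite nonempty set of points of corank three. At such a point the intrinsic second derivative is a quadratic mapping $\C^3\to\C^3$. Its Jacobian $c$ defines a smooth plane cubic, whose $j$-invariant is a nonconstant algebraic function of $F$.

A $C^\infty$ equivalence preserves the real Jacobian $c\bar c$, up to a constant and a real linear change of coordinates. By unique factorization this change is complex linear or antilinear. So $j$ is preserved up to conjugation. Hence no $C^\infty$ equivalence class in $\Omega$ has an interior point, and there are no smoothly stable mappings.
\end{ex}

\end{document}
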